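\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Forb}{Hom-Forb}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A Dichotomy for the Asymptotic Theories\\ of Finite Oriented Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for the classes $\Csp(D)$ of finite digraphs with a homomorphism to a finite oriented graph $D$. Either the probabilities of first-order sentences converge along every residue class modulo the clique number of $D$, and the limits are finite mixtures of explicit $\omega$-categorical theories; or convergence fails along every infinite arithmetic progression, and the almost-sure theory is undecidable. In particular, there is a $0$--$1$ law if and only if the almost-sure theory is $\omega$-categorical. The second alternative occurs for a template with six vertices, which answers a question of Bodirsky and Jahel. We also count the $n$-vertex members of $\Csp(D)$ up to a factor $2^{O(\log^2n)}$, and determine all limit probabilities for classes defined by forbidding finitely many oriented trees.
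\end{abstract}

\section{Introduction}
By the $0$--$1$ law of Glebskii, Kogan, Liogon'kii, and Talanov~\cite{GKLT} and Fagin~\cite{Fagin}, every first-order sentence holds in almost all finite graphs or in almost none. Kolaitis, Pr\"omel, and Rothschild~\cite{KPR} proved the same for $k$-colourable graphs, and Koponen~\cite{Koponen12} extended this to $k$-colourable relational structures. Bodirsky and Jahel~\cite{BJ} began the study of colourings by an oriented graph.

Throughout, $D$ is a finite \emph{oriented graph} (a digraph without loops or opposite arcs) with $r$ vertices and at least one arc, and $\ell\ge2$ is the largest order of a tournament in $D$. Let $\Csp(D)_n$ be the set of digraphs on $[n]$ with a homomorphism to $D$, and let $G_n$ be a uniformly random member. A property holds \emph{a.a.s.} if its probability tends to one, and the \emph{almost-sure theory} consists of the sentences that hold a.a.s. We call a digraph \emph{$\ell$-complete} if it is an orientation of a complete multipartite graph with exactly $\ell$ non-empty parts. A \emph{core} is a digraph all of whose endomorphisms are automorphisms.

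\begin{theorem}[Bodirsky and Jahel~\cite{BJ}]\label{thm:BJ}
Let $S(D)$ consist of the $\ell$-complete subgraphs of $D$ with the largest product of part sizes. If $S(D)$ contains exactly one core up to isomorphism, then the almost-sure theory of $\Csp(D)$ is complete and $\omega$-categorical. If it contains two non-isomorphic cores, then this theory is incomplete.
\end{theorem}

They also constructed a template with $25$ vertices for which a sentence has different limit probabilities along even and odd $n$, and asked whether convergence can fail along every infinite arithmetic progression. We know of no further results on these classes.

Theorem~\ref{thm:BJ} is silent when $S(D)$ contains no core. In that case a typical digraph need not map to any $\ell$-complete subgraph of $D$. A few exceptional vertices can tell apart colours that would otherwise be interchangeable, and this can increase the number of digraphs exponentially.

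\subsection{Our Results}
For $G\in\Csp(D)$, let $\xi(G)$ be the least $k$ such that some homomorphism $G\to D$ maps all but $k$ vertices into an $\ell$-complete subgraph. We call $D$ \emph{tame} if there is a constant $K$ such that $\xi(G_n)\le K$ a.a.s., and \emph{wild} otherwise.

The limits are described by finite objects. The \emph{trace} of a vertex $v$ on a set $Z$ is $\tr_Z(v):=(N^+(v)\cap Z,N^-(v)\cap Z)$. Traces are ordered by componentwise inclusion. Two vertices of a digraph $B$ are \emph{twins} if they have the same trace on $B$.

\begin{definition}
A \emph{frame} is a finite oriented graph $H$ with a distinguished set $X$ of \emph{constants} such that the \emph{bulk} $B:=H-X$ is $\ell$-complete, with parts $B_1,\dots,B_\ell$, and some homomorphism $H\to D$ is injective on $B$. A \emph{type} is a pair $(q,\sigma)$, where $q$ is a twin class of $B$ and $\sigma\subseteq\tr_X(b)$ for some $b\in q$. Let $\Theta_i$ be the set of types with $q\subseteq B_i$. The \emph{weight} of $H$ is
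\[
 w(H):=2^{-(\ell-1)|X|}\prod_{i=1}^\ell|\Theta_i|,
\]
and $P=P(D)$ is the supremum of the weights of all frames. A vertex $v$ is \emph{dominated} by $b$ if $\tr_H(v)\subseteq\tr_H(b)$. The frame is \emph{reduced} if no vertex is dominated by a different vertex of $B$.
\end{definition}

Isomorphisms of frames are required to preserve the set of constants, and frames are counted up to isomorphism. If the number of reduced frames of weight $P$ is finite and non-zero, then $\cM(D)$ denotes the set of those among them with the most constants. Every frame has a countable generic digraph $M(H)$, constructed in Section~\ref{sect:tame}.

\begin{theorem}\label{thm:main}
Let $D$ be a finite oriented graph with at least one arc.
\begin{enumerate}
\item If $D$ is tame, then $\cM(D)$ is defined, and there are numbers $p_H(j)>0$ such that for every first-order sentence $\varphi$ and every residue $j$ modulo $\ell$,
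\[
 \lim_{n\equiv j\ (\mathrm{mod}\ \ell)}\Pr(G_n\models\varphi)=\sum_{H\in\cM(D),\ M(H)\models\varphi}p_H(j).
\]
The theories $\Th(M(H))$ for $H\in\cM(D)$ are $\omega$-categorical, decidable, and pairwise distinct.
\item If $D$ is wild, then along every infinite arithmetic progression the probability of some first-order sentence fails to converge, and the almost-sure theory of $\Csp(D)$ is undecidable.
\end{enumerate}
\end{theorem}

Thus, convergence along one progression implies convergence along all residue classes modulo $\ell$, and is equivalent to the decidability of the almost-sure theory. Since an $\omega$-categorical theory without finite models is complete, we also obtain the following.

\begin{corollary}
The following are equivalent: $\Csp(D)$ has a first-order $0$--$1$ law; its almost-sure theory is $\omega$-categorical; $D$ is tame and $|\cM(D)|=1$.
\end{corollary}

The weights govern the size of the class, and they decide between the two alternatives except in one boundary case, which we leave open (Section~\ref{sect:open}). Put $d:=(\ell-1)/(2\ell)$.

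\begin{theorem}\label{thm:weights}
We have $|\Csp(D)_n|=2^{dn^2+O(\log^2n)}\,\ell^nP^{n/\ell}$. If for some $\varepsilon>0$ only finitely many reduced frames have weight above $P-\varepsilon$, then $D$ is tame. If the number of reduced frames of weight $P$ is zero or infinite, then $D$ is wild.
\end{theorem}

\begin{theorem}\label{thm:six}
Let $D_6$ have the vertices $1,\dots,6$ and the arcs $(i,j)$ with $j-i$ positive and odd, except for $(2,5)$. Then $D_6$ is wild. Hence, $\Csp(D_6)$ fails first-order convergence along every infinite arithmetic progression.
\end{theorem}

Finally, let $\Forb(\cF)$ be the class of finite digraphs that receive no homomorphism from a member of $\cF$, and let $T_k$ be the transitive tournament on $[k]$.

\begin{theorem}\label{thm:trees}
Let $\cF$ be a finite non-empty set of oriented trees. Let $\ell$ be the largest number such that every member contains a directed path with $\ell$ arcs, and suppose that $\ell\ge2$. Let $\cQ$ be the set of digraphs in $\Forb(\cF)$ obtained from $T_{\ell+1}$ by deleting one arc $(i,j)$ with $j\ge i+2$; if there are none, let $\cQ:=\{T_\ell\}$. Then the probability of every first-order sentence $\varphi$ in $\Forb(\cF)$ converges to $|\{Q\in\cQ\mid M(Q)\models\varphi\}|/|\cQ|$.
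\end{theorem}

Here $Q$ is viewed as a frame without constants. Example~\ref{ex:tree} shows that one forbidden tree can already destroy the $0$--$1$ law.

\subsection{Connection with Earlier Work}
We take from~\cite{BJ} the use of the Motzkin--Straus theorem, the Gaussian sum behind Lemma~\ref{lem:count}, and the structures $M(H)$ for frames without constants. Finite mixtures of $\omega$-categorical theories and forbidden trees were already considered in the 2022 version of that paper, whose main theorem its authors later found to be incorrect. Bounded exceptional sets are familiar from the typical structure of graphs with excluded subgraphs~\cite{BBS}.

Deriving non-convergence from finite structures coded on a small definable set goes back to Kaufmann and Shelah~\cite{KS} and Shelah and Spencer~\cite{SS}. Our last step follows the treatment of random perfect graphs by M\"uller and Noy~\cite{MN}. The main work here is to show that such a coding exists \emph{whenever} $\xi(G_n)$ is not a.a.s.\ bounded.

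\section{Preliminaries}
Logarithms are to base $2$, and $L:=\log n$. Implied constants depend on $D$ and on parameters declared to be fixed. A \emph{colouring} is a homomorphism $f$ to $D$, and $s_u:=|f^{-1}(u)|$. Put
\[
 \beta_n:=n^{-(\ell-1)/2}\ell^n2^{dn^2}.
\]
The Motzkin--Straus theorem~\cite{MS} states that $\sum_{(u,v)\in E(D)}x_ux_v\le d$ for every probability vector $x$ on $V(D)$, with equality exactly if the support of $x$ induces an $\ell$-complete subgraph whose parts have mass $1/\ell$. Hence, at most $2^{dn^2}$ digraphs on $[n]$ share a given colouring. The subgraphs of a balanced blow-up of a tournament show that $|\Csp(D)_n|\ge2^{dn^2-O(1)}$.

\subsection{Instances and weights}
Let $H$ be a frame with $k$ constants. A digraph $G$ is an \emph{instance} of $H$ if $G[X]=H[X]$ and the identity on $X$ extends to a homomorphism $G\to H$ that maps all other vertices into $B$. Then $G\in\Csp(D)$, and $\xi(G)$ is the least number of constants of a frame with instance $G$.

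Since $H$ contains no tournament of order $\ell+1$, every constant is non-adjacent to all of some part $B_i$; put it into $X_i$ for the least such $i$. For $b\in B_i$, let $\df(b)$ be the number of constants outside $X_i$ that are not adjacent to $b$. Define
\[
 k_i:=|X_i|,\qquad e:=\sum_{i<j}k_ik_j,\qquad a_i:=2^{-(k-k_i)}|\Theta_i|.
\]
Then
\begin{equation}\label{eq:a}
 w(H)=\prod_ia_i,\qquad
 \max_{b\in B_i}2^{-\df(b)}\le a_i\le\sum_{b\in B_i}2^{-\df(b)}\le r.
\end{equation}
So $1\le P\le r^\ell$, and $w(H)\ge1/2$ implies $a_i\ge1/(2r^{\ell})$ for all $i$.

The \emph{interface} of a constant is its trace on $B$. Let $m_\iota$ be the number of constants with interface $\iota$, and let $\bm:=(m_\iota)_\iota$. By inclusion--exclusion,
\begin{equation}\label{eq:poly}
 a_i=\sum_{q\subseteq B_i}\ \sum_{\emptyset\ne S\subseteq q}(-1)^{|S|+1}2^{-m(S)},
\end{equation}
where $q$ ranges over twin classes and $m(S)$ counts the constants outside $X_i$ that are not joined to all of $S$ in one common direction. Hence, $a_i$ and $w(H)$ are polynomials in the numbers $2^{-m_\iota}$. These polynomials depend only on the bulk, so there are finitely many of them.

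\subsection{Reduction and saturation}
\begin{lemma}\label{lem:reduce}
By deleting vertices, every frame can be turned into a reduced frame without losing an instance, decreasing the weight, or increasing any $|\Theta_i|$.
\end{lemma}
\begin{proof}
Suppose that $v$ is dominated by $b\in B_i\setminus\{v\}$. Mapping $v$ to $b$ shows that every instance of $H$ is an instance of $H-v$. If $v\in B$, then $v$ and $b$ are twins in $B$, and deleting $v$ does not affect the types. If $v\in X$, then $v$ has no neighbour in $B_i$, and its arcs to any one twin class all have the same direction. So a type of $H-v$ has at most two extensions to $H$, and only one if it belongs to part $i$. Thus, $w(H-v)\ge w(H)$. Now iterate.
\end{proof}

A frame is \emph{saturated} if $B$ is an inclusion-wise maximal $\ell$-complete subgraph of $D$, the inclusion of $B$ extends to a homomorphism $g\colon H\to D$, and every constant $x$ satisfies $g(x)\notin B$ and $\tr_B(x)=\tr_B(g(x))$. We call $g(x)$ the colour of $x$.

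\begin{lemma}\label{lem:saturate}
Every frame can be replaced by a saturated one without losing an instance or decreasing the weight.
\end{lemma}
\begin{proof}
Fix $g\colon H\to D$ injective on $B$. Enlarge $B$ to a maximal $\ell$-complete subgraph of $D$ and add all arcs between $X$ and the bulk that $g$ permits. This does not decrease any $|\Theta_i|$. A constant $x$ with $g(x)$ in the bulk is now dominated by $g(x)$, and can be deleted as in Lemma~\ref{lem:reduce}.
\end{proof}

\section{Random Digraphs in $\Csp(D)$}
\subsection{Counting instances}
Suppose that $X\subseteq[n]$. A \emph{typed instance} of $H$ assigns a type to each vertex of $[n]\setminus X$, and chooses a set of arcs among these vertices that agree with the arcs between their twin classes. It determines an instance, in which a vertex of type $(q,\sigma)$ has trace $\sigma$ on $X$, and every instance on $[n]$ arises in this way. The number of typed instances is
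\begin{equation}\label{eq:N}
 N_n(H)=\sum_{n_1+\dots+n_\ell=n-k}\binom{n-k}{n_1,\dots,n_\ell}\prod_i|\Theta_i|^{n_i}\;2^{\sum_{i<j}n_in_j}.
\end{equation}
In a random typed instance, once the part of each vertex is given, the types and the adjacencies between different parts are independent and uniform.

\begin{lemma}\label{lem:count}
Fix $C,\delta>0$. Uniformly over frames with $k\le C\sqrt n$ and $\min_ia_i\ge\delta$,
\[
 N_n(H)=\Theta\Bigl(\beta_n\,w(H)^{n/\ell}\,\ell^{-k}2^{-e}\prod_ia_i^{-k_i}\Bigr),
\]
and a proportion $1-o(1)$ of the typed instances have $\min_in_i\ge n/(2\ell)$. For fixed $H$, the ratio $N_n(H)/(\beta_nw(H)^{n/\ell})$ has a positive limit along each residue class modulo $\ell$.
\end{lemma}
\begin{proof}
Put $z_i:=n_i+k_i-n/\ell$, so that $\sum_iz_i=0$. Then
\[
 \sum_in_i(k-k_i)+\sum_{i<j}n_in_j=\sum_{i<j}(n_i+k_i)(n_j+k_j)-e=dn^2-e-\tfrac12\sum_iz_i^2.
\]
So the summand in~\eqref{eq:N} is the multinomial coefficient times
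\[
 2^{dn^2-e}\,w(H)^{n/\ell}\prod_ia_i^{-k_i}\cdot\prod_ia_i^{z_i}2^{-z_i^2/2}.
\]
By Stirling's formula, the multinomial coefficient is $O(n^{-(\ell-1)/2}\ell^{n-k})$, and it is of this order when $z$ is bounded. Since $\delta\le a_i\le r$, the last product is summable over $z$ with uniformly small tails, and is bounded below for bounded $z$. This gives the first two claims. The third follows by dominated convergence, because the lattice $\mathbb Z-n/\ell$ containing the $z_i$ depends only on $n\bmod\ell$.
\end{proof}

\begin{lemma}\label{lem:lower}
$|\Csp(D)_n|\ge\beta_nP^{n/\ell}2^{-O(L^2)}$.
\end{lemma}
\begin{proof}
Take a frame of weight at least $P-1/n$, and delete constants until each interface occurs at most $\lceil L\rceil$ times. By~\eqref{eq:poly}, the weight changes by $O(1/n)$. For each $b\in B$, add $\lceil L\rceil$ new constants with interface $\tr_B(b)$, called \emph{markers} of $b$. Each marker doubles exactly $\ell-1$ of the numbers $|\Theta_i|$ and leaves the other unchanged, so the weight stays the same. The resulting frame $H$ has $O(L)$ constants, and $N_n(H)\ge\beta_nP^{n/\ell}2^{-O(L^2)}$ by Lemma~\ref{lem:count}.

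Call a type in $\Theta_i$ \emph{full} if its trace contains a marker of every $b\in B\setminus B_i$. A full type is determined by its trace, so typed instances using only full types give distinct digraphs. At most a proportion $r/n$ of each $\Theta_i$ is not full. Hence, these typed instances form a proportion at least $(1-r/n)^n$ of all.
\end{proof}

\subsection{Typical colourings}
Let $f$ be a colouring of $G$, let $B\subseteq D$ be $\ell$-complete, and let $X\subseteq V(G)$ contain all vertices with a colour outside $B$. The \emph{associated frame} consists of $G[X]$ and $B$, where $x\in X$ has the interface $\tr_B(f(x))$. Clearly, $G$ is an instance of it. Put $\rho:=1/(2\ell r)$.

\begin{proposition}\label{prop:typical}
There are constants $C_1,C_2$ such that a.a.s.\ every colouring $f$ of $G_n$ has the following properties.
\begin{enumerate}
\item There is a tournament $v_1,\dots,v_\ell$ in $D$ with all $s_{v_i}\ge\rho n$ such that all but at most $C_1$ vertices have a colour in $U_1\cup\dots\cup U_\ell$. Here $U_i$ is the set of colours adjacent to all $v_j$ with $j\ne i$.
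\item The colours with $s_u>C_2L$ induce an $\ell$-complete subgraph. The associated frame $H_f$, whose constants are the vertices of the other colours, has weight at least $P-n^{-1/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $Q(s):=\sum_{(u,v)\in E(D)}s_us_v$. There are at most $r^n$ maps $[n]\to V(D)$, so a.a.s.\ every colouring satisfies $Q(s)\ge dn^2-O(n)$. By compactness, $s/n$ is within $o(1)$ of a maximizer $x$ in the Motzkin--Straus theorem. Let $v_i$ be a heaviest colour in the $i$th part of its support, so $x_{v_i}\ge2\rho$.

A colour $u\notin\bigcup_iU_i$ is non-adjacent to a whole part of the support, say the $i$th, and also to some $v_j$ with $j\ne i$. The $x$-mass of its neighbourhood is therefore smaller than that of $v_i$ by at least $2\rho$. Transferring $s_u$ from coordinate $u$ to coordinate $v_i$ increases $Q$ by at least $\rho ns_u$. As $Q\le dn^2$, we get $s_u=O(1)$.

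(2) The sets $U_i$ are disjoint and independent, since $D$ has no tournament of order $\ell+1$. Let $m$ be the largest value of $\min(s_u,s_{u'})$ over non-adjacent $u\in U_i$ and $u'\in U_j$ with $i\ne j$, or $0$ if there is no such pair. By (1), $Q(s)\le dn^2+C_1n-m^2$, so $m=O(\sqrt n)$.

Suppose that $m>C_2L$. The colours with more than $m$ vertices induce an $\ell$-complete graph $B$ with parts $B\cap U_i\ni v_i$. Let $X$ contain all vertices with a colour outside $B$, and exactly $m$ vertices from each of two colours $u,u'$ that attain $m$, and no others. Then $k=|X|\le rm$. In the associated frame, the constants with a colour in $U_i$ lie in $X_i$. Hence $\df(v_i)\le C_1$, so $a_i\ge2^{-C_1}$, and at most $e-m^2+C_1k$ pairs in $X$ have adjacent colours.

There are $2^{O(mL)}$ choices for $B$, $X$ and $f|_X$, and then at most $2^{e-m^2+C_1k}$ choices for $G[X]$. By Lemma~\ref{lem:count}, the number of digraphs with such a colouring is at most
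\[
 \beta_nP^{n/\ell}2^{O(mL)-m^2}.
\]
For large $C_2$, the sum over $m>C_2L$ is negligible by Lemma~\ref{lem:lower}. So a.a.s.\ $m\le C_2L$, and $H_f$ is a frame with at most $rC_2L$ constants and all $a_i\ge2^{-C_1}$.

There are $2^{O(L^2)}$ such frames with constants in $[n]$. Those of weight at most $w$ have altogether at most
\begin{equation}\label{eq:upper}
 \beta_nw^{n/\ell}2^{O(L^2)}
\end{equation}
instances. For $w=P-n^{-1/2}$, this is negligible by Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Recovering the frame}
For given $n$, call a frame \emph{$t$-sparse} if $|\Theta_i|\le2^{-t}n/L$ for all $i$. If $t\ge0$, $w(H)\ge1/2$ and $n$ is large, this gives $2^{k-k_i}=|\Theta_i|/a_i\le n$, and so $k\le(k-k_1)+(k-k_2)\le2L$.

A typed instance is \emph{generic} if for all $i$, all $\theta\in\Theta_i$, and every set $Z$ of at most $r$ non-constants outside part $i$, more than $2L$ vertices of type $\theta$ are adjacent to all of $Z$. A \emph{cell} is an intersection of at most $r$ sets of the form $N^+(z)$ or $N^-(z)$.

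\begin{lemma}\label{lem:generic}
There is a constant $t_0$ with the following property. Fix $\delta>0$, and consider reduced $t_0$-sparse frames with $k\le2L$ and $\min_ia_i\ge\delta$. Uniformly over these frames, a proportion $1-o(1)$ of the typed instances is generic. The digraph of a generic typed instance determines $X$, determines the frame up to an isomorphism fixing $X$ pointwise, and determines the types up to such an isomorphism.
\end{lemma}
\begin{proof}
Condition on the parts, with all $n_i\ge n/(2\ell)$. For given $\theta$ and $Z$, the number of suitable vertices is binomial with mean at least $2^{t_0-r-1}L/\ell$. For large $t_0$, Chernoff's bound shows that it is at most $2L$ with probability at most $n^{-r-2}$. A union bound proves the first claim.

In a generic typed instance $G$, we claim that $X$ is the union of the cells of size at most $2L$. If a cell contains a non-constant $y$, then it contains every vertex of the same type that is adjacent to the non-constants defining the cell. So it has more than $2L$ elements.

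Conversely, let $x\in X$. Call $(q,\tr_X(b))$ the \emph{top type} of $b\in q$. As $H$ is reduced, the top types are distinct and are exactly the maximal types. Choose a homomorphism $h\colon G\to H$ that fixes $X$, maps the other vertices into $B$, and maps vertices of the top type of $b$ to $b$. For each $b\in B$ there are a vertex $u_b$ of $H$ and a sign such that $x\in N^\pm(u_b)$ and $b\notin N^\pm(u_b)$. Let $z_b:=u_b$ if $u_b\in X$; otherwise let $z_b$ be a vertex of the top type of $u_b$. The cell $\bigcap_bN^\pm(z_b)$ contains $x$, and it contains no $y$ with $h(y)\in B$. This proves the claim.

By genericity, two vertices of $G-X$ lie in the same part exactly if their common neighbourhood in $G-X$ contains a tournament of order $\ell-1$. They lie in the same twin class exactly if, in addition, no directed path with two arcs joins them in $G-X$. All types occur, and any two twin classes in different parts are joined by an arc. So we recover the types and the arcs between twin classes, and then $B$ as the set of maximal types.
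\end{proof}

\subsection{Tame templates}\label{sect:tame}
Regard the typed instances of a fixed frame $H$ as structures with names for the constants and a predicate for each type. Add to their universal axioms the following extension axioms: for $\theta\in\Theta_i$ and disjoint finite sets $Z,Z'$ of non-constants outside part $i$, there are arbitrarily many vertices of type $\theta$ adjacent to all of $Z$ and to none of $Z'$. By back-and-forth, these axioms have a unique countable model. Let $M(H)$ be its underlying digraph.

The theory $\Th(M(H))$ is $\omega$-categorical and decidable, being a reduct of an $\omega$-categorical, recursively axiomatized theory. Each extension axiom fails in a random typed instance with probability $o(1)$, by Lemma~\ref{lem:count} and a union bound. By compactness, the same is true for each sentence of $\Th(M(H))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
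Let $H$ be a fixed reduced frame with $k$ constants. Choose an injection $X\to[n]$ and a generic typed instance. By Lemma~\ref{lem:generic}, each resulting digraph arises exactly $|\Aut(H)|$ times, and arises in this way from no other fixed reduced frame. So the number of instances of copies of $H$ on $[n]$ is
\begin{equation}\label{eq:fixed}
 (1+o(1))\frac{n^kN_n(H)}{|\Aut(H)|}=\Theta\bigl(\beta_nn^kw(H)^{n/\ell}\bigr).
\end{equation}
For any $K$, there are finitely many reduced frames with at most $K$ constants. Let $(w,c)$ be the lexicographic maximum of $(w(H),k)$ among them. By Lemma~\ref{lem:reduce},
\begin{equation}\label{eq:bounded}
 |\{G\in\Csp(D)_n\mid\xi(G)\le K\}|=\Theta(\beta_nn^cw^{n/\ell}).
\end{equation}

Now suppose that $\xi(G_n)\le K$ a.a.s. Comparing~\eqref{eq:fixed} and~\eqref{eq:bounded} shows that $(w(H),k)\le(w,c)$ lexicographically for \emph{every} reduced frame. Hence $w=P$, and $\cM(D)$ is the finite set of reduced frames attaining $(P,c)$. Moreover, $G_n$ is a.a.s.\ a generic instance of exactly one member of $\cM(D)$. By Lemma~\ref{lem:count}, the proportions of the members converge to positive numbers $p_H(j)$ along $n\equiv j$. This gives the formula for the limits.

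The recovery in Lemma~\ref{lem:generic} applies to $M(H)$, with ``finite'' in place of ``at most $2L$''. So different reduced frames give non-isomorphic digraphs $M(H)$, and hence different theories by $\omega$-categoricity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
The estimate follows from Lemma~\ref{lem:lower} and~\eqref{eq:upper} with $w=P$. By Proposition~\ref{prop:typical} and Lemma~\ref{lem:reduce}, $G_n$ is a.a.s.\ an instance of a reduced frame of weight at least $P-n^{-1/2}$, which gives the condition for tameness. The condition for wildness holds because $\cM(D)$ is defined for tame $D$.
\end{proof}

\subsection{Cloning constants}
We next show that the number of constants, if it is not bounded, grows until the frame is no longer sparse. A \emph{clone} of a constant is a new constant with the same in- and out-neighbours. Adding a clone to a reduced frame gives a reduced frame.

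\begin{lemma}\label{lem:clone}
There is a constant $K$ such that to every frame with $k\ge K$ and $P-w(H)\le2^{-k/4}$ one can add between $1$ and $K$ clones without decreasing the weight, where each cloned constant has an interface $\iota$ with $m_\iota\ge k/K$.
\end{lemma}
\begin{proof}
Otherwise, choose a counterexample for each $K$, and pass to a subsequence with a common bulk. By~\eqref{eq:poly}, the weight is a function $w(\bm)$ with
\[
 w(\bm)-P=\sum_{\alpha\in A}c_\alpha2^{-\alpha\cdot\bm}
\]
for a finite set $A$ of non-negative integer vectors. Pass to a further subsequence along which $\bm/k$ tends to a vector $\kappa$ and each $(\alpha-\alpha')\cdot\bm$ is constant or tends to $\pm\infty$.

Choose an integer vector $\bv$ at which all coordinates and all linear forms $\alpha$ and $\alpha-\alpha'$ have the same sign ($-$, $0$, or $+$) as at $\kappa$. It exists because these conditions define a non-empty rational cone. Then $\bv$ is non-negative, non-zero, and supported where $\kappa$ is positive. Adding clones can therefore change $\bm$ to $\bm+\bv$.

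Collect the terms whose exponents differ by a constant along the sequence. Within a group we have $(\alpha-\alpha')\cdot\kappa=0$, hence $(\alpha-\alpha')\cdot\bv=0$. With one $\alpha$ from each group we obtain
\[
 w(\bm)-P=\sum_\alpha c'_\alpha2^{-\alpha\cdot\bm},\qquad
 w(\bm+\bv)-P=\sum_\alpha c'_\alpha2^{-\alpha\cdot\bv}2^{-\alpha\cdot\bm}.
\]
If all $c'_\alpha$ vanish, then the weight is unchanged. Otherwise, one and the same $\alpha$ dominates both sums. Since $0\le P-w(\bm)\le2^{-k/4}$, it satisfies $c'_\alpha<0$ and $\alpha\cdot\kappa\ge1/4$. Hence $\alpha\cdot\bv\ge1$, and $w(\bm+\bv)>w(\bm)$ eventually. In both cases, the late members of the sequence are not counterexamples.
\end{proof}

From now on, $K$ is the constant from Lemma~\ref{lem:clone}.

\begin{proposition}\label{prop:sparse}
There is a constant $C_3$ such that for every $t\ge t_0+2K$ and all large $n$, the probability that $G_n$ is an instance of a reduced $t$-sparse frame with at least $K$ constants and weight at least $P-n^{-1/2}$ is at most $C_32^{-t}$.
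\end{proposition}
\begin{proof}
Consider these frames $H$ with $X\subseteq[n]$, up to isomorphisms fixing $X$ pointwise. They satisfy $k\le2L$, so $P-w(H)\le2^{-k/4}$. For each $H$, fix a choice of $s\le K$ clones as in Lemma~\ref{lem:clone}, and let $H'$ be the resulting frame. It is reduced, and it is $t_0$-sparse because a clone at most triples each $|\Theta_i|$.

We compare $N_n(H')$ with $N_n(H)$ using Lemma~\ref{lem:count}. We have $w(H')\ge w(H)$. By~\eqref{eq:poly}, $a_i'=a_i+O(2^{-k/K})$, so the products $\prod_ia_i^{-k_i}$ for the two frames differ by a bounded factor. Finally, $e'-e\le s\max_i(k-k_i)+s^2$, and $2^{k-k_i}=|\Theta_i|/a_i=O(2^{-t}n/L)$. Thus, with constants independent of $t$,
\[
 N_n(H)=O\bigl((2^{-t}n/L)^s\bigr)N_n(H').
\]
There are at least $(n/2)^s$ ways to name the clones by elements of $[n]\setminus X$. A frame $H'$ with constants in $[n]$ arises from at most $(2L)^s$ choices of $H$ and names, since $H$ is recovered by deleting the clones. Summing over $s$ gives
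\[
 \sum_HN_n(H)=O(2^{-t})\sum_{H'}N_n(H').
\]
By Lemma~\ref{lem:generic}, at least half of the typed instances counted on the right are generic, and each digraph arises from at most $r!$ of the generic ones. So the last sum is at most $2\,r!\,|\Csp(D)_n|$.
\end{proof}

\section{Non-convergence}
We now show that a frame $H_f$ which is not sparse allows first-order logic to quantify over all graphs on a set of unbounded size.

\subsection{Typical traces}
Given a colouring $f$, we say that a colour $b$ \emph{permits} a trace $(Z^+,Z^-)$ if $f(Z^+)\subseteq N^+(b)$ and $f(Z^-)\subseteq N^-(b)$.

\begin{lemma}\label{lem:traces}
There is a constant $\eta>0$ such that a.a.s.\ the following hold for every colouring of $G_n$, every colour $b$, and every $Z\subseteq[n]$, where $z:=|Z|$.
\begin{enumerate}
\item If $b$ permits the trace $\sigma$ on $Z$, and at least $M\ge64(z+1)3^zL$ vertices outside $Z$ have colour $b$, then at least $M/(32\cdot3^z)$ vertices have trace $\sigma$ on $Z$.
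\item If $z\le L$ and all colours on $Z$ are adjacent to $b$, then any $\rho n/2$ or more vertices of colour $b$ have more than $\eta2^z$ distinct traces on $Z$.
\item If $b'$ is adjacent to $b$, then there is an arc between any $\lceil3L\rceil$ vertices of colour $b$ and any $\lceil3L\rceil$ vertices of colour $b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $Z,\sigma,M$, and put $j:=\lfloor M/(16\cdot3^z)\rfloor\ge3(z+1)L$. Suppose that $G$ has a colouring as in the hypothesis, but fewer than $j$ vertices outside $Z$ with trace $\sigma$. Choose $j$ vertices of colour $b$ outside $Z$ with a different trace, and change their trace to $\sigma$. There are at least $(M/2j)^j$ choices, and the result is in $\Csp(D)_n$. It has fewer than $2j$ vertices outside $Z$ with trace $\sigma$, so it arises from at most $4^j3^{zj}$ digraphs $G$. Hence, such $G$ have probability at most
\[
 (8\cdot3^zj/M)^j\le2^{-j}\le n^{-3(z+1)}.
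\]
Sum over the at most $n^z3^zn$ choices of $Z,\sigma,M$ for each $z$.

(2) Fix $f$, $b$, $Z$, and a set $U$ of at least $\rho n/2$ vertices of colour $b$. Among the at most $2^{dn^2}$ digraphs coloured by $f$, the traces of the vertices of $U$ are independent and uniform among $2^z\le n$ possibilities. They take at most $\eta2^z$ values with probability at most $2^n\eta^{\rho n/2}$. For small $\eta$, this beats the $r^{n+1}4^n$ choices of $f,b,Z,U$, since $|\Csp(D)_n|\ge2^{dn^2-O(1)}$.

(3) Put $m:=\lceil3L\rceil$, and fix disjoint $m$-sets $U,U'$. Suppose that no arc joins them, but some colouring allows all arcs from $U$ to $U'$. Adding any set of these arcs stays in $\Csp(D)_n$, and the original digraph can be recovered. So this event has probability at most $2^{-m^2}$, and $n^{2m}2^{-m^2}\to0$.
\end{proof}

In particular, (1) has the following consequence for large $n$.
\begin{equation}\label{eq:ext}
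 \text{If $|Z|\le L/2$, every trace on $Z$ permitted by some $v_i$ occurs at least $n^{1/6}$ times.}
\end{equation}
In the next two subsections we assume that $G_n$ satisfies the conclusions of Proposition~\ref{prop:typical} and Lemma~\ref{lem:traces}.

\subsection{Small definable sets}
A formula $\varphi(x;\bar y)$ defines the \emph{family} of sets $\{x\mid\varphi(x;\bar a)\}$, where $\bar a$ ranges over tuples of vertices. First-order logic can quantify over the members of a family. A finite union of families is again a family, since equalities between extra parameters can select a formula.

A set $T$ is \emph{$\varphi$-small} if all its subsets belong to the family of $\varphi$. This implies $|T|\le|\bar y|L$. For definable $T$ it is a first-order condition: the members contained in $T$ must include $\emptyset$ and be closed under adding an element of $T$.

\begin{lemma}\label{lem:small}
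For every formula $\psi$ and constant $C$ there is a formula $\varphi$ such that, for large $n$, every member of the family of $\psi$ with at most $CL$ elements is $\varphi$-small.
\end{lemma}
\begin{proof}
Let $T$ be such a member, let $S\subseteq T$, and fix a colouring. At most $C_1$ vertices of $S$ have a colour outside $\bigcup_iU_i$; name them by parameters. Split the rest of $S$ into $O(1)$ pieces $S_a$ of size at most $L/4$, each coloured within a single $U_i$. Split $T\setminus S$ into $O(1)$ pieces $R_c$ of size at most $L/4$, using one empty piece if $S=T$. By~\eqref{eq:ext}, some vertex $y_{ac}$ is adjacent to all of $S_a$ and none of $R_c$. The set $T\cap\bigcap_cN(y_{ac})$ lies between $S_a$ and $S$. So $S$ is the union of these sets and the named vertices.
\end{proof}

Call a colouring \emph{extremal} if it maximizes $\sum_us_u^2$.

\begin{lemma}\label{lem:rare}
There is a formula that defines, for large $n$, a set of size $O(L)$ containing the constants of $H_f$ for every extremal colouring $f$.
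\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small}, there is a formula $\varphi$ such that all cells of size at most $rC_2L$ are $\varphi$-small. Let $X^+$ be the union of all $\varphi$-small cells; it is first-order definable.

Let $x$ be a constant of $H_f$. Choose one neighbour of $x$ of each colour that occurs on its neighbours, and consider the cell containing $x$ that they define. If $y$ lies in this cell, then recolouring $x$ with $f(y)$ gives a colouring. Extremality implies $s_{f(y)}\le s_{f(x)}\le C_2L$. So the cell has at most $rC_2L$ elements, and $x\in X^+$.

Now let $y$ lie in a $\varphi$-small cell defined by a set $Z$. The colour $f(y)$ permits $\tr_Z(y)$, and all vertices with this trace lie in the cell, which has size $O(L)$. Lemma~\ref{lem:traces}(1) gives $s_{f(y)}=O(L)$. Hence, $|X^+|=O(L)$.
\end{proof}

\subsection{Coding graphs}
A \emph{$\varphi$-witness} is a tuple $(T,Y,A_1,A_2,A_3)$ of members of the family of $\varphi$ such that:
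\begin{enumerate}
\item[(W1)] $T$ is $\varphi$-small, and every subset of $Y$ equals $N(y)\cap Y$ for some $y\in T$;
\item[(W2)] distinct vertices of $A_1$, $A_2$, $A_3$ have distinct traces on $Y$, $A_1$, $A_2$, respectively;
\item[(W3)] the set of vertices without a neighbour in $A_2\cup A_3$ is $\varphi$-small.
\end{enumerate}
These conditions are first-order; for (W1), use closure under adding an element again. Let $\log^*n$ be the number of times that $\log$ must be applied to $n$ to reach a value at most $1$.

\begin{proposition}\label{prop:witness}
\begin{enumerate}
\item For each $\varphi$ and large $n$, every $\varphi$-witness satisfies $\log^*n-10\le\log^*|Y|\le\log^*n$.
\item For each $t$ there is a formula $\varphi$ such that, for large $n$, there is a $\varphi$-witness whenever $H_f$ is not $t$-sparse for some extremal colouring $f$.
\end{enumerate}
\end{proposition}
\begin{proof}
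(1) The empty trace is always permitted. So (W3) and~\eqref{eq:ext} imply $|A_2\cup A_3|>L/2$. By (W2), $|A_1|\le3^{|Y|}$, $|A_2|\le3^{|A_1|}$, and $|A_3|\le3^{|A_2|}$. The lower bound follows, and the upper bound is trivial.

(2) Choose a constant $t'\ge t+\log r+C_1$ with $\eta2^{t'-1}\ge4$. Put
\[
 p:=\lfloor L-\log L-t'\rfloor,\qquad z:=\lfloor L\rfloor-p,\qquad C:=2^{t'+1}/\eta.
\]
Then $\eta2^z\ge4L$ and $n/(CL)\le\eta2^p$. The following step will be used four times.

\emph{Step. Let $c\in\{v_1,\dots,v_\ell\}$, and let $W,Z$ be disjoint sets of sizes $p$ and $z$ whose colours are adjacent to $c$. Partition the vertices by their traces on $W$. Then some block has at most $CL$ vertices and contains a set $A$ of more than $\eta2^z$ vertices of colour $c$ with distinct traces on $Z$.}

Indeed, at most $\eta2^p$ blocks have more than $CL$ vertices. By Lemma~\ref{lem:traces}(2) for $W$, they contain fewer than $\rho n/2$ vertices of colour $c$. By the same lemma for $W\cup Z$, the other vertices of colour $c$ have more than $\eta2^{p+z}$ traces on $W\cup Z$. They lie in at most $2^p$ blocks, and the step follows.

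If $W$ belongs to a fixed family, then so does the block, using one more parameter. By Lemma~\ref{lem:small}, so do all subsets of the block.

Since $H_f$ is not $t$-sparse, there is an $i$ with $r2^{k-k_i}\ge|\Theta_i|>2^{-t}n/L$. So at least $p$ constants have a colour adjacent to $b:=v_i$. By Lemmas~\ref{lem:small} and~\ref{lem:rare}, all sets of constants belong to a fixed family. Let $b':=v_j$ for some $j\ne i$, and apply the step as follows.
\begin{enumerate}
\item[(a)] Take $c=b$, let $W$ consist of $p$ of these constants, and let $Z$ be any $z$ vertices of colour $b'$. Call the resulting set $A'$.
\item[(b)] Take $c=b'$ and $W,Z\subseteq A'$. Call the resulting set $T$. Its vertices have more than $\eta2^z$ neighbourhoods in $Z$, and $\sum_{h\le z/3}\binom zh\le2^{0.92z}$. By the Sauer--Shelah lemma~\cite{Sauer}, there is a set $Y\subseteq Z$ with $|Y|\ge z/3$ as in (W1). Choose $A_1\subseteq T$ of size $z$ with distinct traces on $Y$.
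\item[(c)] Take $c=b$, $Z=A_1$, and $W\subseteq T\setminus A_1$. Call the resulting set $A_2$.
\item[(d)] Take $c=b'$ and $W,Z\subseteq A_2$. Call the resulting set $A_3$.
\end{enumerate}
Then (W2) holds. The sets $A_2$ and $A_3$ have the colours $b$ and $b'$ and at least $4L$ elements each. Every colour in $\bigcup_hU_h$ is adjacent to $b$ or $b'$. By Lemma~\ref{lem:traces}(3), only $O(L)$ vertices have no neighbour in $A_2\cup A_3$. They form a definable set, to which Lemma~\ref{lem:small} applies. Let $\varphi$ define the union of the finitely many families used.
\end{proof}

\subsection{Wild templates}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $u_n$ and $b_n$ count the digraphs in $\Csp(D)_n$ with $\xi>K$ and $\xi\le K$, respectively, and put $\pi_n:=u_n/(u_n+b_n)$. As $D$ is wild, $\limsup\pi_n>0$. We first show that this holds along every infinite arithmetic progression.

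By~\eqref{eq:bounded}, $b_{n+1}=O(2^{2dn}b_n)$. Suppose that $G$ has a colouring as in Proposition~\ref{prop:typical}(1). Some $U_i$ colours at most $n/\ell$ vertices, so a new vertex of colour $v_i$ can be joined to any subset of $2dn-C_1$ vertices. Adding a vertex does not decrease $\xi$. Therefore,
\[
 u_{n+1}\ge2^{2dn-C_1}\bigl(u_n-o(u_n+b_n)\bigr).
\]
So if $\pi_n$ is bounded away from zero along a sequence, then so is $\pi_{n+1}$. Finitely many such shifts reach any given progression.

Fix a progression, and let $\delta>0$ be the upper limit of $\pi_n$ along it. Choose $t\ge t_0+2K$ with $C_32^{-t}\le\delta/2$, choose $\varphi$ by Proposition~\ref{prop:witness}(2), and let $\chi$ state that a $\varphi$-witness exists. If $\xi(G_n)>K$ and $H_f$ is $t$-sparse, then by Lemma~\ref{lem:reduce} the event in Proposition~\ref{prop:sparse} occurs. Hence, $\limsup\Pr(G_n\models\chi)\ge\delta/2$ along the progression.

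In a witness, a set $S\subseteq T$ codes the undirected graph on $Y$ in which two distinct vertices are adjacent if they have a common neighbour in $S$. By (W1), every graph on $Y$ is coded by a member of the family of $\varphi$. So from a sentence $\psi$ about graphs we can compute a sentence $\chi_\psi$ stating that there is a witness for which $\psi$ has a model of size $|Y|$.

There is a sentence $\psi$ that has a model of size $m$ whenever $\log^*m\bmod100\in[2,49]$, and has none whenever $\log^*m\bmod100\in[52,99]$; see~\cite{SS,MN}. By Proposition~\ref{prop:witness}(1), $\chi_\psi$ is a.a.s.\ equivalent to $\chi$ when $\log^*n\equiv25\pmod{100}$, and a.a.s.\ false when $\log^*n\equiv75\pmod{100}$. Both cases occur infinitely often in the progression. If the probability of $\chi$ converges along the progression, then its limit is positive, and so the probability of $\chi_\psi$ does not converge.

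Finally, given any sentence $\psi$ about graphs, let $\psi'$ state that the neighbourhood of some vertex is a non-empty model of $\psi$. If $\psi$ has no finite model, then $\chi_{\psi'}$ is always false. Otherwise, $\psi'$ has models of all large sizes, so $\chi_{\psi'}$ is a.a.s.\ equivalent to $\chi$, whose probability does not tend to zero. Thus, $\neg\chi_{\psi'}$ is in the almost-sure theory exactly if $\psi$ has no finite model. This is undecidable by Trakhtenbrot's theorem~\cite{Trakhtenbrot}.
\end{proof}

\section{Examples and Forbidden Trees}
By Proposition~\ref{prop:typical} and Lemma~\ref{lem:saturate}, $P$ is the supremum of the weights of saturated frames, and $G_n$ is a.a.s.\ an instance of a saturated frame of weight $P-o(1)$.

\subsection{Explicit templates}
We first recover Theorem~\ref{thm:BJ}. An $\ell$-complete digraph is a core exactly if it has no two distinct twins~\cite{BJ}. Suppose that $S(D)$ contains a core, and let $p$ be its product of part sizes. A saturated frame with a constant has a bulk vertex $b$ with $\df(b)\ge1$, because the bulk is maximal. By~\eqref{eq:a}, its weight is at most $(1-1/(2r))p$. A frame without constants has weight at most $p-1$ unless it is a core in $S(D)$. So $P=p$, a.a.s.\ $\xi(G_n)=0$, and $\cM(D)$ consists of the cores in $S(D)$.

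\begin{proof}[Proof of Theorem~\ref{thm:six}]
Here $\ell=2$, and the maximal $2$-complete subgraphs are $D_6-2$ and $D_6-5$. The map $i\mapsto7-i$ exchanges them and reverses all arcs, so it suffices to consider saturated frames with bulk $D_6-2$ and $k$ constants of colour $2$. The twin classes are $\{1,3\}$ and $\{5\}$ in one part, and $\{4\}$ and $\{6\}$ in the other. Since $1\longrightarrow2\longrightarrow3$, the class $\{1,3\}$ has $2^{k+1}-1$ types. Each other class has one. The weight is $2^{-k}\cdot2^{k+1}\cdot2=4$ for every $k$, so $P=4$.

For $k\ge1$ these frames are reduced. Indeed, the constants separate $1$ from $3$, the vertex $5$ separates $4$ from $6$, the vertex $4$ separates $5$ from $1$ and $3$, and no bulk vertex has an arc to $3$. So there are infinitely many reduced frames of weight $P$, and Theorem~\ref{thm:weights} applies.
\end{proof}

Constants are also needed for tame templates.

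\begin{example}
Take the complete tripartite graph with parts $\{a,a'\}$, $\{b,b'\}$, $\{c,c',u\}$ and delete the edge $b'u$. Let $D$ be obtained by directing all edges from earlier to later parts, except that $u\longrightarrow a'$ and $c'\longrightarrow b'$. The maximal $3$-complete subgraphs are $D-u$ and $D-b'$. With $k$ constants, the corresponding saturated frames have weights
\[
 4^{-k}(2^{k+1}-1)(2^k+1)\cdot2\qquad\text{and}\qquad4^{-k}\cdot2^{k+1}\cdot1\cdot2^{k+1}=4.
\]
The first is $9/2$ for $k=1$ and at most $35/8$ otherwise. So $D$ is tame, and $\cM(D)$ consists of $D$ itself with the single constant $u$. There is a $0$--$1$ law, and the limit has a vertex that is definable without parameters, namely the only vertex lying in a finite cell.
\end{example}

\subsection{Forbidden trees}
\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By the duality theorem of Ne\v set\v ril and Tardif~\cite{NT}, $\Forb(\cF)=\Csp(D)$ for a finite digraph $D$. It is acyclic, since every oriented tree maps to every directed cycle. A tree maps to $T_j$ exactly if it has no directed path with $j$ arcs. So $\ell$ is the largest order of a tournament in $D$.

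\emph{Every twin-free $\ell$-complete $Q\subseteq D$ has at most $\ell+1$ vertices.} List its vertices $p_1,p_2,\dots$ in a topological order. Consecutive vertices lie in different parts, as they would otherwise be twins. Suppose that there are at least $\ell+2$ vertices. For $j<j'\le\ell+1$, each of $p_j,p_{j+1}$ has an out-neighbour in $\{p_{j'},p_{j'+1}\}$, and each of $p_{j'},p_{j'+1}$ has an in-neighbour in $\{p_j,p_{j+1}\}$. So a homomorphism from a tree to $T_{\ell+1}$ can be lifted to $Q$, one vertex at a time. Some member of $\cF$ maps to $T_{\ell+1}$, a contradiction.

Homomorphisms from a twin-free $\ell$-complete digraph to $D$ are injective~\cite{BJ}. It follows that $\cQ$ is the set of twin-free $\ell$-complete subgraphs of $D$ with the largest product $p\in\{1,2\}$ of part sizes.

Let $H$ be a saturated frame. Suppose that a constant $x$ of colour $u$ \emph{splits} a twin class, meaning that $b\longrightarrow u\longrightarrow b'$ for twins $b,b'\in B_j$. Then $x$ splits no class in another part, as this would create a directed triangle. Let $x\in X_i$. If $u$ had a neighbour in every part but $B_i$, then $b,b',u$, a vertex of $B_i$, and one neighbour of $u$ in each remaining part would form a twin-free $\ell$-complete subgraph with $\ell+2$ vertices. So $x$ has no neighbours in two of the parts. Deleting $x$ then divides $\prod_h|\Theta_h|$ by at most $3\cdot2^{\ell-3}$, and so multiplies the weight by at least $4/3$. Hence, no constant splits a class if $w(H)>3P/4$.

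In that case, a twin class $q\subseteq B_i$ has at most $2^{k-k_i}$ types. If no $b\in q$ has $\df(b)=0$, then it has at most $(1-2^{-r})2^{k-k_i}$ types, since a trace cannot contain a non-neighbour of each $b\in q$. Consequently $P=p$. Moreover, if $w(H)$ is close enough to $p$, then the twin classes have representatives with $\df(b)=0$, and these form some $Q\in\cQ$.

For a constant of colour $u$, the graph $Q\cup\{u\}$ is then $\ell$-complete. By the maximality of $p$, the vertex $u$ has a twin $\pi(u)\in Q$ in this graph. If two such colours satisfy $u\longrightarrow u'$, then $\pi(u)\longrightarrow\pi(u')$, since otherwise $Q\cup\{u,u'\}$ would be twin-free and $\ell$-complete with a larger product. As no constant splits a class, $\pi$ and the choice of representatives give a homomorphism $H\to Q$.

Thus, $\xi(G_n)=0$ a.a.s., and $\cM(D)=\cQ$. The members of $\cQ$ have the same part sizes and no non-trivial automorphisms. By~\eqref{eq:fixed}, all $p_Q(j)$ are equal.
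\end{proof}

\begin{example}\label{ex:tree}
Let $R$ consist of three directed paths $x_1\dots x_4$, $y_1\dots y_4$, $z_1\dots z_4$ and the arcs $(x_1,y_3)$ and $(y_2,z_4)$. For $\cF=\{R\}$ we have $\ell=3$. The only homomorphism $R\to T_4$ sends each vertex to its index, so $\cQ$ consists of $T_4-(1,3)$ and $T_4-(2,4)$. The limit probabilities in $\Forb(\{R\})$ are therefore exactly $0$, $1/2$, and $1$.
\end{example}

\section{Concluding Remarks and Open Problems}\label{sect:open}
The two conditions in Theorem~\ref{thm:weights} can be tested by an algorithm. Adding arcs between constants preserves the weight and keeps a frame reduced, so one may assume that the constants carry all arcs permitted by a homomorphism to $D$. Such frames are given by a bulk and finitely many multiplicities, and being reduced depends only on which multiplicities vanish. By~\eqref{eq:poly}, both conditions can then be expressed in the ordered field of real numbers with a predicate for the powers of two, whose theory is decidable~\cite{vdD}.

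The conditions leave one case: $\cM(D)$ is defined, but $P$ is also a limit of smaller weights. Theorem~\ref{thm:main} holds in this case as well. However, the alternative then depends on the factor $2^{O(\log^2n)}$ in Theorem~\ref{thm:weights}, which we have not determined.

\begin{question}
Is it decidable whether a given finite oriented graph is tame?
\end{question}

For templates with opposite arcs, the maximizers of the density need not be $\ell$-complete, and formula~\eqref{eq:N} is no longer available.

\begin{question}
Does every finite digraph template either have first-order convergence along all residue classes of some modulus, or fail it along every infinite arithmetic progression?
\end{question}

\begin{thebibliography}{99}
\bibitem{BBS} J.~Balogh, B.~Bollob\'as, and M.~Simonovits. The typical structure of graphs without given excluded subgraphs. \emph{Random Structures Algorithms} 34 (2009).
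\bibitem{BJ} M.~Bodirsky and C.~Jahel. Asymptotic theories of classes defined by forbidden homomorphisms. arXiv:2204.01404, 2022; revised 2026.
\bibitem{vdD} L.~van den Dries. The field of reals with a predicate for the powers of two. \emph{Manuscripta Math.} 54 (1985).
\bibitem{Fagin} R.~Fagin. Probabilities on finite models. \emph{J. Symbolic Logic} 41 (1976).
\bibitem{GKLT} Y.~V. Glebskii, D.~I. Kogan, M.~I. Liogon'kii, and V.~A. Talanov. Range and degree of realizability of formulas in the restricted predicate calculus. \emph{Cybernetics} 5 (1969).
\bibitem{KS} M.~Kaufmann and S.~Shelah. On random models of finite power and monadic logic. \emph{Discrete Math.} 54 (1985).
\bibitem{KPR} Ph.~G. Kolaitis, H.~J. Pr\"omel, and B.~L. Rothschild. $K_{l+1}$-free graphs: asymptotic structure and a $0$--$1$ law. \emph{Trans. Amer. Math. Soc.} 303 (1987).
\bibitem{Koponen12} V.~Koponen. Asymptotic probabilities of extension properties and random $l$-colourable structures. \emph{Ann. Pure Appl. Logic} 163 (2012).
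\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965).
\bibitem{MN} T.~M\"uller and M.~Noy. The first order convergence law fails for random perfect graphs. \emph{Random Structures Algorithms} 53 (2018); arXiv:1711.10975.
\bibitem{NT} J.~Ne\v set\v ril and C.~Tardif. Duality theorems for finite structures (characterising gaps and good characterisations). \emph{J. Combin. Theory Ser. B} 80 (2000).
\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13 (1972).
\bibitem{SS} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem{Trakhtenbrot} B.~A. Trakhtenbrot. The impossibility of an algorithm for the decision problem for finite classes. \emph{Dokl. Akad. Nauk SSSR} 70 (1950).
\end{thebibliography}

\end{document}
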